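\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\sd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\spec}{\operatorname{spec}}
\renewcommand{\hat}{\widehat}
\renewcommand{\bar}{\overline}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Sharp limitations for $r$-gaps]{Sharp limitations for $r$-gaps between zeros of zeta and $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how large a deviation of $r$-gaps is forced by the Gaussian moments of the zeros at low frequencies.
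The answer is $(2+o(1))/\sqrt{r}$, so these moments cannot improve Selberg's exponent $1/2$.
For $L$-functions of degree at least five, we obtain the corresponding sharp limitation for the entire Rudnick--Sarnak range of correlations.
\end{abstract}

\maketitle

\section{\textbf{Introduction and statement of results}}

Put $S(t)=\frac1\pi\arg\zeta(\frac12+it)$, and let $N(t)$ count the ordinates $0<\gamma_1\le\gamma_2\le\cdots$ of the zeros of $\zeta$ up to $t$.
For $T\le t\le 2T$ and $0<h\le1$, the Riemann--von Mangoldt formula gives
\[
N(t+h)-N(t)=\frac{h}{2\pi}\log T+S(t+h)-S(t)+O\Big(h+\frac1T\Big).
\]
Extreme increments of $S$ therefore govern the quantities
\[
\lambda_r=\limsup_{n\to\infty}\frac{\gamma_{n+r}-\gamma_n}{2\pi r/\log\gamma_n},\qquad
\mu_r=\liminf_{n\to\infty}\frac{\gamma_{n+r}-\gamma_n}{2\pi r/\log\gamma_n}.
\]
One expects $\lambda_r=\infty$ and $\mu_r=0$ for every $r$.
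Selberg \cite[p.~355]{Se} announced that the Riemann Hypothesis (RH) implies
\begin{equation}\label{Selberg}
\lambda_r\ge1+\frac{c}{\sqrt r},\qquad \mu_r\le1-\frac{c}{\sqrt r}
\end{equation}
for some $c>0$.
This follows from Tsang's theorem on $S(t+h)-S(t)$; see \cite{Ts,In}, and \cite{Zh} for positive proportions.
For large $r$, Conrey and Turnage-Butterbaugh \cite{CTB} obtained $c=0.906\ldots$.
Inoue, Kobayashi and Toma \cite{IKT} reached $c=\sqrt2-o(1)$, and they proved that the Montgomery--Odlyzko method \cite{MO} can give no more.
The exponent $1/2$ has not been improved.

A limitation of one method need not be a limitation of the information which it uses.
For example, the Montgomery--Odlyzko method cannot prove $\mu_1<0.508$ \cite{IKT}, but Bondarenko and Heap \cite{BH} proved $\mu_1\le1/2$ under RH with Dirichlet polynomials of no greater length.
A limitation of the information requires a model.
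For $\mu_1$ this is the point process with half-integer gaps of Tao \cite{Ta} and of Lagarias and Rodgers \cite{LR}.
That process has arbitrarily large gaps and arbitrarily long dense runs, so it says nothing about \eqref{Selberg}.
In this paper we construct models for \eqref{Selberg}, with the best possible constant.

We first describe the information.
Let $e(x)=e^{2\pi ix}$ and $\hat F(\xi)=\int F(x)e(-x\cdot\xi)\sd x$, and let $\spec F$ be the support of $\hat F$.
We identify a point process $X$ on $\RR$ with its counting measure, and we write $X(f)=\int f\sd X$ and $\bar X=X-\mathrm{d}x$.
We always require that $\sup_x\EE X([x,x+1])^n<\infty$ for each $n$.
Let $\Omega$ be a collection of open sets, one in each $\RR^n$.
We say that $X$ is \emph{Gaussian on $\Omega$} if
\begin{equation}\label{Gauss}
\EE\int F\sd\bar X^{\otimes n}=\sum_{\pi}\int\hat F(\xi)\prod_{\{a,b\}\in\pi}|\xi_a|\,\delta_0(\xi_a+\xi_b)\sd\xi
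\end{equation}
for every $n\geq1$ and every Schwartz function $F$ on $\RR^n$ with $\spec F\subset\Omega$.
Here $\pi$ runs over the partitions of $\{1,\dots,n\}$ into pairs.
The regions which we use are
\begin{align*}
\Omega(B)&=\Big\{\xi:\sum|\xi_k|<2B\Big\},\\
\Omega(B,\delta,\beta)&=\Big\{\xi\in\Omega(B):\sum_{\xi_k\ge\delta}\xi_k<\beta,\ \sum_{\xi_k\le-\delta}|\xi_k|<\beta\Big\},\\
\Omega(B,\delta)&=\big\{\xi\in\Omega(B):\max|\xi_k|<\delta\big\}.
\end{align*}

The sine process is Gaussian on $\Omega(1)$ \cite{So}.
For $B\le1$, being Gaussian on $\Omega(B)$ is equivalent to having the $n$-level correlations of the sine process on $\Omega(B)$ for all $n$.
Indeed, identifying variables of $F$, or integrating them out, keeps the spectrum in $\Omega(B)$.
Rudnick and Sarnak \cite{RS} proved under RH that the normalized zeros of $\zeta$ have these correlations with $B=1$; see also \cite{HR}.
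For a cuspidal $L$-function of degree $d$ satisfying RH and their Hypothesis~H, they obtained $B=1/d$.

In the explicit formula, the frequency $\xi$ corresponds to primes of size $T^{|\xi|}$.
Thus $\Omega(1,\delta,\beta)$ describes mean values of Dirichlet polynomials of length $T$ over integers whose prime factors above $T^\delta$ have product less than $T^\beta$.
Our main result is as follows.

\begin{theorem}\label{Main}
Let $B>0$ and $0<\beta<1/4$.
There exist $\delta,C>0$ and a stationary point process $X$ which is Gaussian on $\Omega(B,\delta,\beta)$ and has the following property.
Almost surely, for every $r\geq0$ and every interval $I$ of length $r$,
\begin{equation}\label{Disc}
|X(I)-r|\le2\sqrt{Br}+C(r+2)^{1/6}\sqrt{\log(r+2)}.
\end{equation}
If $B\le\beta$, then $X$ is Gaussian on the whole of $\Omega(B)$.
\end{theorem}

The moments in this theorem are exact and of all orders, while \eqref{Disc} has no exceptional intervals.
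For $B=1$, inequality \eqref{Disc} is the analogue of
$|S(t+h)-S(t)|\le(1+o(1))\sqrt{(2h/\pi)\log T}$.
If exactness is required only at low frequencies, then the model can also imitate the full GUE conjecture to any prescribed accuracy.

\begin{theorem}\label{Near}
Let $B,\eps>0$, and let $\mathcal F$ be a finite set of continuous functions of compact support, each on some $\RR^n$.
There exist $\delta,C>0$ and a stationary point process $X$ which is Gaussian on $\Omega(B,\delta)$ and satisfies \eqref{Disc}, such that for every $F\in\mathcal F$ the mean $\EE\int F\sd X^{\otimes n}$ is within $\eps$ of its value for the sine process.
\end{theorem}

The main term in \eqref{Disc} cannot be lowered.
This is the easier direction.

\begin{theorem}\label{Lower}
Let $X$ be Gaussian on $\Omega(B,\delta)$.
For every large $r$ and each sign, there is with positive probability an interval $I$ of length $r$ such that
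\[
\pm(X(I)-r)\ge2\sqrt{Br}-O_B(r^{1/6}).
\]
Likewise, under RH, \eqref{Selberg} holds with $c=2-O(r^{-1/3})$.
\end{theorem}

For degree $d\ge5$, Theorems \ref{Main} and \ref{Lower} show that the Rudnick--Sarnak correlations force a relative deviation $(2+o(1))/\sqrt{dr}$ of $r$-gaps, and no more.
For $\zeta$ our limitation is less complete.
It covers $\Omega(1,\delta,\beta)$, but we have not been able to extend it to all of $\Omega(1)$.
We do not decide whether $\lambda_r=\infty$ or $\mu_r=0$.

The proof rests on a quadrature formula for infinitely many Gaussian variables.
One Gaussian variable can be replaced by a variable bounded by about $\sqrt{2m}$ without changing its first $m$ moments.
Doing this independently in each coordinate loses the constant $2$.
We instead use Smolyak's combination \cite{Sm}, which lets neighbouring coordinates share their degree.
This is in general a signed measure, and the main point is to make it positive.

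In Section \ref{SecLower} we prove Theorem \ref{Lower}.
In Section \ref{SecQuad} we develop the quadrature and construct a random density.
Sections \ref{SecMain} and \ref{SecNear} turn this density into points, and Section \ref{SecLim} records the consequences for gaps.

\section{\textbf{A relationship between Gaussian moments and large/small $r$-gaps}}\label{SecLower}

For Schwartz functions on $\RR$, put
\[
\langle f,g\rangle=\int|\xi|\hat f(\xi)\hat g(-\xi)\sd\xi.
\]
When $F=f_1\otimes\dots\otimes f_n$, identity \eqref{Gauss} is Wick's formula
\begin{equation}\label{Wick}
\EE\prod_{k=1}^n\bar X(f_k)=\sum_\pi\prod_{\{a,b\}\in\pi}\langle f_a,f_b\rangle .
\end{equation}
Conversely, \eqref{Gauss} holds on $\Omega$ if \eqref{Wick} holds whenever $\prod_k\spec f_k\subset\Omega$.
To see this, split $\hat F$ among small boxes by a partition of unity and approximate each piece by sums of products.
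For a function $k$ and $\Delta>0$ we write $k_\Delta(x)=\Delta k(\Delta x)$.

\begin{proof}[Proof of Theorem \ref{Lower}]
Let $H_m$ be the orthonormal polynomials of a standard Gaussian variable $g$, so that $xH_m=\sqrt{m+1}H_{m+1}+\sqrt mH_{m-1}$.
For $n\ge1$, put $s=\lceil\sqrt n\rceil$ and $P_n=s^{-1/2}\sum_{n-s<m\le n}H_m$.
Then $\EE P_n(g)^2=1$, and
\begin{equation}\label{Herm}
\EE\, gP_n(g)^2=\frac2s\sum_{n-s+2\le m\le n}\sqrt m\ge\max\{0,\,2\sqrt n-O(1)\}.
\end{equation}

Fix a Schwartz probability density $k$ with spectrum in $[-1,1]$.
Let $\eps=r^{-1/2}<\min\{\delta,B,1\}$ and $f=1_{[0,r]}*k_\eps$.
For $j\ge1$ define
\[
A_j=\{\xi:(j+1)^{-3}<|\xi|<j^{-3}\},\quad e_j=\int_{A_j}|\hat f|^2,\quad n_j=\Big\lfloor\frac{(B-\eps)j^3e_j}{r}\Big\rfloor.
\]
We have $r-O(\sqrt r)\le\sum e_j\le r$ and $e_j\ll\min\{j^2,r^2j^{-4}\}$.
In particular, only finitely many $n_j$ are nonzero.
For each such $j$, we cut off $\hat f$ smoothly inside $A_j$ and normalize.
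This gives a real Schwartz function $f_j$ with spectrum in $A_j\cap[-\eps,\eps]$ such that
\[
\langle f_j,f_j\rangle=1,\qquad\langle f,f_j\rangle\ge(j+1)^{-3/2}\sqrt{e_j}.
\]
We use the weight $Q=\prod_{n_j\geq1}P_{n_j}(\pm\bar X(f_j))^2$.
Since $\eps+2\sum n_jj^{-3}<2B$, formula \eqref{Wick} applies to every monomial of $Q$ and of $Q\bar X(f)$.
We may therefore compute as if the variables were jointly Gaussian, and the $\bar X(f_j)$ are then independent.
Hence $\EE Q=1$, and \eqref{Herm} gives
\begin{align}
\pm\EE\,Q\bar X(f)
&\ge\sum_{j\ge1}\frac{\sqrt{e_j}}{(j+1)^{3/2}}\Big(2\sqrt{(B-\eps)j^3e_j/r}-O(1)\Big)\notag\\
&=2\sqrt{Br}-O_B(r^{1/6}).\label{Tilt}
\end{align}
Here we used $\sum e_j/j\ll r^{2/3}$ and $\sum j^{-3/2}\sqrt{e_j}\ll r^{1/6}$.
As $\bar X(f)$ is an average of the numbers $X([u,u+r])-r$, the first assertion follows.

Now assume RH, and put $\tilde\gamma=\frac{\gamma}{2\pi}\log|\gamma|$.
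Let $X_T=\{\tilde\gamma-t\}$ with $t$ uniform on $[T,2T]$.
By the Rudnick--Sarnak theorem, in the form \cite[Theorem 2.4]{LR}, the correlations of $X_T$ on $\Omega(1)$ tend to those of the sine process.
Thus $\EE Q\to1$, and \eqref{Tilt} holds with $B=1$ in the limit $T\to\infty$.
Since $k$ decays rapidly and $\#\{\tilde\gamma\in[u,u+r]\}\ll_r\log(|u|+2)$, we obtain
\[
\limsup_{u\to\infty}\pm\big(\#\{\tilde\gamma\in[u,u+r]\}-r\big)\ge2\sqrt r-O(r^{1/6})
\]
for all large real $r$.
Let $C_1$ be a large constant and $r$ a large integer.
It follows that arbitrarily high intervals of length $r+2\sqrt r-C_1r^{1/6}$ contain at most $r-1$ of the $\tilde\gamma$.
Similarly, arbitrarily high intervals of length $r-2\sqrt r+C_1r^{1/6}$ contain at least $r+1$ of them.
This proves the second assertion.
\end{proof}

\section{\textbf{Positive quadrature method}}\label{SecQuad}

The goal of this section is the following continuous version of Theorem \ref{Main}.
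We write $G(f)=\int Gf\sd x$ for a function $G$.

\begin{proposition}\label{Field}
Let $B>0$, and let $w:\RR\to[0,1]$ be smooth, even and supported in $[-1,1]$.
For every small $\Delta>0$ there is a random real function $G$ with the following properties.
\begin{enumerate}
\item[(i)] $\|G\|_\infty\ll\Delta^{1/3}$ and $\|G'\|_\infty\ll\Delta^{4/3}$.
\item[(ii)] For every interval $I$ of length $r\ge2$,
\[
\Big|\int_IG\Big|\le2\sqrt{Br}+O\big(r^{1/6}\sqrt{\log r}\big).
\]
\item[(iii)] If $\prod_k\spec f_k\subset\Omega(B)$, then $\EE\prod_kG(f_k)$ is given by Wick's formula with the covariance $\int|\xi|w(\xi/\Delta)^2\hat f(\xi)\hat g(-\xi)\sd\xi$.
\end{enumerate}
The implicit constants depend only on $B$ and $w$.
\end{proposition}

\subsection{Preliminaries}
Let $V$ be a countable set and $\mathcal E$ a family of finite subsets of $V$.
We write $i\sim k$ if $i\ne k$ and some $E\in\mathcal E$ contains both.
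Suppose that positive numbers $\eps_i$ satisfy
\begin{equation}\label{Local}
\eps_i+\sum_{k\sim i}\eps_k\le\frac1{20}\qquad(i\in V).
\end{equation}
Given $a_i>0$, put $D_i=\lfloor2B/a_i\rfloor$.
We call an integer vector $\mathbf d=(d_i)_{i\in V}$ \emph{admissible} if $0\le d_i\le D_i$ for all $i$ and
\[
\sum_{i\in E}a_id_i\le2B\qquad(E\in\mathcal E).
\]
Lowering coordinates to smaller nonnegative values preserves admissibility.

\begin{proposition}\label{Quad}
There are real random variables $g_i$ $(i\in V)$ such that:
\begin{enumerate}
\item[(a)] if $\sum a_in_i\le2B$, then the finite product $\prod g_i^{n_i}$ has the same mean as for independent standard Gaussian variables;
\item[(b)] almost surely, there is an admissible $\mathbf d$ such that, for all $i$,
\[
|g_i|\le\sqrt{2d_i}+O\Big(\sqrt{\log((D_i+1)/\eps_i)}\Big).
\]
\end{enumerate}
The implicit constant is absolute.
\end{proposition}

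We need two lemmas.
The first is dual to an infinite--finite range inequality of Mhaskar--Saff type \cite{MS}.
Let $\nu$ denote the standard Gaussian measure on $\RR$.

\begin{lemma}\label{OneDim}
Let $0\le d\le D$ be integers and $0<\eta<1$.
Put $t=2\sqrt{\log(8(D+1)/\eta)}$ and $J_d=\{x:|x|\le\sqrt{2d+1}+t\}$.
There is a real function $u_d$, vanishing outside $J_d$ and satisfying $|u_d-1|\le\eta$ on $J_d$, such that $\int Pu_d\sd\nu=\int P\sd\nu$ for all polynomials $P$ of degree at most $d$.
\end{lemma}

\begin{proof}
Let $h_n$ be the Hermite functions, orthonormal in $L^2(\RR)$.
They satisfy $h_n''=(x^2-2n-1)h_n$ and Cram\'er's bound $|h_n|\le1$.
Put $x_0=\sqrt{2d+1}$ and $v(x)=e^{-(x-x_0)^2/2}$.
For $n\le d$ and $x>x_0$, we have $x^2-2n-1>0$ and $v''\le(x^2-2n-1)v$.
So $v\pm h_n$ has no negative minimum on $(x_0,\infty)$.
It is nonnegative at $x_0$ and tends to $0$, and hence $|h_n|\le v$ on $[x_0,\infty)$.

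Write $\varphi=Pe^{-x^2/2}=\sum_{n\le d}c_nh_n$.
Then $|c_n|\le\|\varphi\|_1$, and so
\[
\int_{\RR\setminus J_d}|\varphi|\le2(D+1)\|\varphi\|_1\int_t^\infty e^{-s^2/2}\sd s\le\frac\eta2\|\varphi\|_1.
\]
Thus $P\mapsto\int_{\RR\setminus J_d}P\sd\nu$ has norm at most $\eta$ on a subspace of $L^1(J_d,\nu)$.
By the Hahn--Banach theorem it is represented by a real function bounded by $\eta$.
Adding $1$ to this function on $J_d$ gives $u_d$.
\end{proof}

The second lemma uses the induction of Shearer \cite{Sh} and Dobrushin \cite{Do}; see \cite{GMPST} for its use with hypergraphs.

\begin{lemma}\label{Positive}
Let $V$ be finite and let $\mathbf m$ be admissible.
Let $z_i(d)$ be real numbers with $z_i(m_i)=1$ and $\sum_{m_i<d\le D_i}|z_i(d)|\le\eps_i$.
Then
\[
\sum_{\mathbf d\ge\mathbf m\ \mathrm{admissible}}\ \prod_{i\in V}z_i(d_i)>0.
\]
\end{lemma}

\begin{proof}
Let $U\subset V$, and let $\mathbf b\ge\mathbf m$ be admissible with $b_i=m_i$ on $U$.
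Let $Z(U,\mathbf b)$ be the sum of $\prod_{i\in U}z_i(d_i)$ over the admissible $\mathbf d\ge\mathbf b$ which agree with $\mathbf b$ outside $U$.
Then $Z(\emptyset,\mathbf b)=1$.
We show by induction on $|U|$ that, for all such $\mathbf b$ and all $i\in U$,
\begin{equation}\label{Ratio}
\Big|\frac{Z(U,\mathbf b)}{Z(U\setminus\{i\},\mathbf b)}-1\Big|\le2\eps_i.
\end{equation}
This also gives $Z(U,\mathbf b)>0$ at each step.

Let $\mathbf b^d$ be $\mathbf b$ with its $i$th coordinate changed to $d$.
Then
\[
Z(U,\mathbf b)=Z(U\setminus\{i\},\mathbf b)+\sum_{\substack{d>m_i\\ \mathbf b^d\text{ admissible}}}z_i(d)Z(U\setminus\{i\},\mathbf b^d).
\]
Let $U'$ be $U$ with $i$ and all $k\sim i$ removed.
A set $E\in\mathcal E$ containing $i$ does not meet $U'$, and both $\mathbf b$ and $\mathbf b^d$ satisfy its condition.
The other sets do not involve the $i$th coordinate.
Hence $Z(U',\mathbf b^d)=Z(U',\mathbf b)$.
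Restoring the neighbours of $i$ one at a time and using the induction hypothesis, we find that
\[
0<\frac{Z(U\setminus\{i\},\mathbf b^d)}{Z(U\setminus\{i\},\mathbf b)}\le\prod_{k\sim i}\frac{1+2\eps_k}{1-2\eps_k}\le2
\]
by \eqref{Local}.
This proves \eqref{Ratio}.
The sum in the lemma is $Z(V,\mathbf m)$.
\end{proof}

\subsection{Proof of Proposition \ref{Quad}}
Suppose first that $V$ is finite.
Apply Lemma \ref{OneDim} with $D=D_i$ and $\eta=\eta_i=\eps_i/(4D_i+4)$ to obtain $J_{i,d}$ and $u_{i,d}$.
Put $u_{i,-1}=0$ and $\sigma_{i,d}=u_{i,d}-u_{i,d-1}$, and define
\[
p(\mathbf x)=\sum_{\mathbf d\text{ admissible}}\ \prod_{i\in V}\sigma_{i,d_i}(x_i).
\]
Let $\sum a_in_i\le2B$, so that every $\mathbf d\le\mathbf n$ is admissible.
Since $\int x^n\sigma_{i,d}\sd\nu=0$ for $d>n$, the sum telescopes:
\[
\int p(\mathbf x)\prod_ix_i^{n_i}\sd\nu^{\otimes V}
=\prod_i\sum_{d=0}^{n_i}\int x^{n_i}\sigma_{i,d}\sd\nu
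=\prod_i\int x^{n_i}\sd\nu.
\]
In particular, $p$ has integral $1$.

Next fix $\mathbf x$, and let $m_i$ be the least $d\le D_i$ with $x_i\in J_{i,d}$.
Then $\sigma_{i,d}(x_i)=0$ for $d<m_i$.
So $p(\mathbf x)=0$ unless every $m_i$ exists and $\mathbf m$ is admissible.
In the remaining case, $\sigma_{i,m_i}(x_i)\ge1-\eta_i$, and $|\sigma_{i,d}(x_i)|\le2\eta_i$ for $d>m_i$.
Lemma \ref{Positive} with $z_i(d)=\sigma_{i,d}(x_i)/\sigma_{i,m_i}(x_i)$ gives $p(\mathbf x)>0$.
Therefore $p\,\nu^{\otimes V}$ is a probability measure satisfying (a), and it satisfies (b) with $\mathbf d=\mathbf m$.

If $V$ is infinite, apply this to finite sets $V'\uparrow V$ and the families $\{E\cap V'\}$, with $g_i=0$ outside $V'$.
Take a weak limit point in the compact space $\prod_iJ_{i,D_i}$.
Monomials are continuous there.
The admissibility of $\mathbf m$ is a closed condition, because $m_i$ is lower semicontinuous in $x_i$.
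Thus (a) and (b) pass to the limit.
\qed

\subsection{Proof of Proposition \ref{Field}}
We expand in a tight frame of the standard type \cite{DGM}, with narrow frequency bands.
Fix a real $\theta\in C_c^\infty(-1,1)$ with $\sum_{j\in\ZZ}\theta(s-j)^2=1$.
For $\xi>0$ and $j\ge J=\lfloor\Delta^{-1/3}\rfloor$, put
\[
\theta_j(\xi)=\theta(\xi^{-1/3}-j)\,w(\xi/\Delta).
\]
Then $\sum_j\theta_j(\xi)^2=w(\xi/\Delta)^2$.
The function $\theta_j$ is supported in $[(j+1)^{-3},(j-1)^{-3}]$.
We denote the length of this interval by $\ell_j\asymp j^{-4}$.
For $n\in\ZZ$, define
\[
\psi_{j,n}(x)=\ell_j^{-1/2}\int_0^\infty\sqrt\xi\,\theta_j(\xi)\,e\big(\xi(x-n/\ell_j)\big)\sd\xi.
\]
The set $V$ has two indices $i$ for each pair $(j,n)$, with $\psi_i=\sqrt2\Re\psi_{j,n}$ and $\psi_i=\sqrt2\Im\psi_{j,n}$.
We call $j$ the level of $i$, write $V_j$ for the indices of level $j$, and set $a_i=(j+1)^{-3}$.
Parseval's identity on an interval of length $\ell_j$ gives
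\begin{equation}\label{Pars}
\sum_{i\in V_j}\psi_i(f)^2=2\int_0^\infty\xi\,\theta_j(\xi)^2|\hat f(\xi)|^2\sd\xi
\end{equation}
for real $f\in L^1(\RR)$.

Let $\Psi_i$ be the primitive of $\psi_i$ which vanishes at infinity.
We have $\theta_j^{(m)}\ll j^{4m}$ for $m\leq2$, uniformly in $\Delta$.
Two integrations by parts give
\begin{equation}\label{Decay}
\psi_i(x)\ll\frac{j^{-7/2}}{(1+|\ell_jx-n|)^2},\qquad\Psi_i(x)\ll\frac{j^{-1/2}}{(1+|\ell_jx-n|)^2}.
\end{equation}

Let $\mathcal E$ consist of the sets
\[
E(u,r)=\{i\in V:r^{1/12}\le j\le r,\ |n/\ell_j-u|\le r^7\}\qquad(u\in\RR,\ r\ge2).
\]
If $i\in V_j$ lies in $E(u,r)$, then $j\le r\le j^{12}$.
So $i$ has $O(j^{96})$ neighbours, all of level at least $j^{1/12}$.
Hence \eqref{Local} holds with $\eps_i=j^{-1200}$ when $\Delta$ is small.
Proposition \ref{Quad} supplies variables $g_i$ with
\begin{equation}\label{gBound}
|g_i|\le\sqrt{2d_i}+O(\sqrt{\log j})\ll j^{3/2}
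\end{equation}
for some admissible $\mathbf d$.
We define $G=\sum_ig_i\psi_i$.

By \eqref{Decay} and \eqref{gBound}, $\sum_i|g_i\psi_i(x)|\ll\sum_{j\ge J}j^{-2}\ll\Delta^{1/3}$.
As $G$ has spectrum in $[-\Delta,\Delta]$, Bernstein's inequality gives (i).

For (iii), expand $\prod_kG(f_k)$ into an absolutely convergent series.
The coefficient of $g_{i_1}\cdots g_{i_n}$ vanishes unless each $\spec f_k$ contains a point $\xi_k$ with $|\xi_k|\ge a_{i_k}$.
In that case $\sum_ka_{i_k}<2B$, and the monomial has its Gaussian mean.
We obtain Wick's formula with covariance $\sum_i\psi_i(f)\psi_i(g)$.
This is the required covariance, by \eqref{Pars} and polarization.

For (ii), let $I=[u,u+r]$, $E=E(u,r)$ and $c_i=\int_I\psi_i$.
By \eqref{Decay},
\begin{equation}\label{cBound}
\sum_{i\in V_j}|c_i|\ll\min\{j^{-1/2},\,rj^{-7/2}\}.
\end{equation}
So the levels $j<r^{1/12}$ contribute $O(r^{1/6})$ to $\sum|c_ig_i|$, and the levels $j>r$ contribute $O(1)$.
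For the other indices outside $E$, we have $|\ell_jx-n|\gg r^3$ at both endpoints $x$ of $I$.
They contribute $O(r^{-3}\sum_{j\le r}j)=O(1)$.
By \eqref{cBound}, the error term in \eqref{gBound} contributes $O(r^{1/6}\sqrt{\log r})$.
It remains to estimate
\[
\sum_{i\in E}|c_i|\sqrt{2d_i}\le\Big(\sum_{i\in E}2a_id_i\Big)^{1/2}\Big(\sum_i\frac{c_i^2}{a_i}\Big)^{1/2}\le2\sqrt B\Big(\sum_i\frac{c_i^2}{a_i}\Big)^{1/2}.
\]
On the support of $\theta_j$ we have $(j+1)^3\xi=1+O(\xi^{1/3})$.
Thus \eqref{Pars} yields
\[
\sum_i\frac{c_i^2}{a_i}\le\int\big(1+O(|\xi|^{1/3})\big)\Big(\frac{\sin\pi r\xi}{\pi\xi}\Big)^2\sd\xi=r+O(r^{2/3}),
\]
and (ii) follows.
\qed

\section{\textbf{Proof of Theorem \ref{Main}}}\label{SecMain}

We must replace a density by points without changing its Fourier transform on a given interval.
The next lemma turns an approximate replacement into an exact one.

\begin{lemma}\label{Correct}
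Let $K$ be a real Schwartz function with $\hat K=1$ on $[-b,b]$.
Let $\rho:\RR\to[\frac12,\frac32]$ be continuous, and let $M=m\sum_n\delta_{x_n}$, where $m>0$ and $M([x,x+1])\le3$ for all $x$.
Suppose that $M-\rho\sd x$ has a bounded primitive $U$, and that
\begin{equation}\label{Hyp}
\|K*U\|_\infty\le\tau,\qquad\big\|K*\big((K*f)(\rho^{-1}M-\mathrm{d}x)\big)\big\|_\infty\le\tau\|f\|_\infty
\end{equation}
for all bounded continuous $f$.
If $\tau$ is small in terms of $K$, then there is a real continuous $f$ with $\|f\|_\infty\le2\tau$ such that, with $y_n=(K*f)(x_n)/\rho(x_n)$, the Fourier transform of
$m\sum_n\delta_{x_n+y_n}-\rho\sd x$
vanishes on $(-b,b)$.
\end{lemma}

\begin{proof}
The last measure has the bounded primitive
\[
U_f=U-m\sum_n\big(1_{[x_n,\infty)}-1_{[x_n+y_n,\infty)}\big).
\]
Define $\mathcal Tf=K*U_f+K*K*f$.
Then
\begin{align*}
\mathcal Tf(x)={}&K*U(x)-K*\big((K*f)(\rho^{-1}M-\mathrm{d}x)\big)(x)\\
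&-m\sum_n\int_0^{y_n}\big(K(x-x_n-s)-K(x-x_n)\big)\sd s.
\end{align*}
On the ball $\|f\|_\infty\le2\tau$ we have $y_n\ll\tau$, and so the last two terms have Lipschitz constant $O(\tau)$ in $f$.
Also $\|\mathcal T0\|_\infty\le\tau$.
Hence $\mathcal T$ is a contraction of the ball.
Its fixed point satisfies $K*U_f=f-K*K*f$, and the Fourier transform of the right side vanishes on $(-b,b)$.
The same is then true of $U_f$ and of its derivative.
\end{proof}

Since $f$ is obtained by iteration, it depends measurably on the data.

\subsection{Choice of the density}
Lagarias and Rodgers \cite[Theorem 4.7]{LR} constructed a simple point process, contained in a random translate of $\frac12\ZZ$, which has the correlations of the sine process on $\Omega(1)$.
Let $Y$ be its dilation to intensity $\beta$.
Then $Y$ is a subset of a translate of $(2\beta)^{-1}\ZZ$.
The form $\langle\cdot,\cdot\rangle$ is invariant under dilations, so $Y-\beta\sd x$ satisfies \eqref{Wick} on $\Omega(\beta)$.
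We shall keep the high frequencies of $Y$ and replace the low ones by those of $G$.

For small $\kappa>0$, consider the trapezoid
\[
\frac{(1/2-|\xi|)_+-(2\kappa-|\xi|)_+}{1/2-2\kappa}.
\]
Let $\phi$ be its convolution with a smooth even probability density supported in $[-\kappa,\kappa]$.
Then $0\le\phi\le1$, and $\phi=1$ on $[-\kappa,\kappa]$.
Define $k$ by $\hat k=\phi^2$.
The positivity of Fej\'er's kernel gives $\|k\|_1\le(\frac{1+4\kappa}{1-4\kappa})^2$.
As $\beta<1/4$, we may fix $\kappa$ so that $2\beta\|k\|_1<1/2$.
Put $w=\phi\sqrt{2-\phi^2}$, so that
\begin{equation}\label{Split}
w^2+(1-\hat k)^2=1.
\end{equation}
Let $\Delta<\beta$ be small and $\delta=\kappa\Delta$.
Take $G$ from Proposition \ref{Field}, independent of $Y$, and set
\[
\rho=1-k_\Delta*Y+G.
\]
Comparing sums over the lattice with integrals, we have $|k_\Delta*Y|\le2\beta\|k\|_1+O(\Delta)$ and $(k_\Delta*Y)'\ll\Delta$.
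Hence $\frac12\le\rho\le\frac32$ and $\rho'\ll\Delta$.

\subsection{Choice of the points}
Let $\Theta(x)=\int_0^x\rho$, $x_n=\Theta^{-1}(n)$ and $M=\sum_{n\in\ZZ}\delta_{x_n}$.
A primitive of $M-\rho\sd x$ is $U=\lfloor\Theta\rfloor-\Theta+\frac12$.
Fix a real Schwartz function $K$ with $\hat K=1$ on $[-\beta,\beta]$ and $\spec K\subset(-\frac14,\frac14)$.
We verify \eqref{Hyp} with $\tau\ll\Delta$.

Fix $x$.
Define $\tilde x_n$ and $\tilde U$ in the same way from the linear function $\tilde\Theta(s)=\Theta(x)+\rho(x)(s-x)$, and put $s_n=|n-\Theta(x)|$.
The points $x_n$ and $\tilde x_n$ lie on the same side of $x$, at distances $\asymp s_n$.
Moreover,
\[
\Theta(s)-\tilde\Theta(s)\ll\Delta(s-x)^2,\qquad x_n-\tilde x_n\ll\Delta s_n^2.
\]
The function $\tilde U$ has mean zero and period $1/\rho(x)\le2$, and so $K*\tilde U=0$.
Therefore
\[
K*U(x)=\sum_n\int_{x_n}^{\tilde x_n}K(x-s)\sd s-\int K(x-s)\big(\Theta(s)-\tilde\Theta(s)\big)\sd s\ll\Delta.
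\]
Next let $\|f\|_\infty\le1$ and $v(s)=K(x-s)(K*f)(s)$.
Then $\spec v\subset(-\frac12,\frac12)$, and $|v(s)|+|v'(s)|\ll(1+|s-x|)^{-4}$.
Poisson summation gives $\sum_nv(\tilde x_n)/\rho(x)=\int v$.
It follows that
\[
\sum_n\frac{v(x_n)}{\rho(x_n)}-\int v\ll\Delta\sum_n\frac{s_n+s_n^2}{(1+s_n)^4}\ll\Delta.
\]
This proves \eqref{Hyp}.
Lemma \ref{Correct} gives $\Lambda=\sum_n\delta_{x_n+y_n}$ such that $\Lambda-\rho\sd x$ has a primitive of size $O(1)$ and no spectrum in $(-\beta,\beta)$.

\subsection{Completion of the proof}
Put $X=Y+\Lambda$.
Then
\begin{equation}\label{Decomp}
\bar X=(Y-k_\Delta*Y)+G+(\Lambda-\rho).
\end{equation}
On any interval $I$, the first term is at most
\[
\int|k_\Delta(s)|\,|Y(I)-Y(I-s)|\sd s\ll1/\Delta
\]
in absolute value, and the third is $O(1)$.
So \eqref{Disc} follows from Proposition \ref{Field}.

Let $f_1,\dots,f_n$ be nonzero with $\prod_l\spec f_l\subset\Omega(B,\delta,\beta)$.
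Each $f_l$ has spectrum in $(-\beta,\beta)$, and so \eqref{Decomp} gives
\[
\bar X(f_l)=(Y-\beta\sd x)(f_l-k_\Delta*f_l)+G(f_l).
\]
The spectrum of $f_l-k_\Delta*f_l$ lies in $\spec f_l\cap\{|\xi|\ge\delta\}$.
Hence the product of any subcollection of these spectra lies in $\Omega(\beta)$.
When we expand $\EE\prod_l\bar X(f_l)$ and use independence, every moment of $Y-\beta\sd x$ and of $G$ which occurs is therefore given by Wick's formula.
By \eqref{Split}, the two covariances add up to $\langle\cdot,\cdot\rangle$.
This proves \eqref{Wick}, and $X$ is Gaussian on $\Omega(B,\delta,\beta)$.

To make $X$ stationary, translate it by a uniform element of $[0,L]$ and take a limit point of the laws as $L\to\infty$.
The configurations satisfying \eqref{Disc} form a translation invariant set which is compact in the vague topology, and $\int F\sd\bar X^{\otimes n}$ is continuous on this set.
The right side of \eqref{Gauss} is invariant under translations.
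Thus the limit is stationary and retains \eqref{Gauss} and \eqref{Disc}.

Finally, if $B\le\beta$, then $\Omega(B)\subset\Omega(B,\delta,\beta)\cup\{\sum\xi_k\ne0\}$.
On the second open set both sides of \eqref{Gauss} vanish, by stationarity.
A partition of unity gives the last assertion.
\qed

\section{\textbf{Proof of Theorem \ref{Near}}}\label{SecNear}

We first approximate the sine process by a process of bounded discrepancy.
Let $R$ be a large integer, and sample the sine process on $[0,R-R^{2/3})$.
If the number of points lies in $[R-2R^{2/3},R]$, add equally spaced points in $[R-R^{2/3},R)$ to bring the total to $R$.
Otherwise use the points $0,1,\dots,R-1$.
The second case has probability $O(R^{-1/3})$, since the variance of a determinantal count does not exceed its mean.
Let $Z=\{z_n\}$ consist of independent copies of this block on the intervals $[lR,(l+1)R)$, $l\in\ZZ$.
Then $|Z(I)-|I||\le2R$ for every interval $I$.
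The counts in unit intervals have moments bounded independently of $R$.
By the Cauchy--Schwarz inequality, we may fix $R$ so that, for each $F\in\mathcal F$,
\begin{equation}\label{Block}
\frac1R\int_0^R\EE\int F(z_1-s,\dots,z_n-s)\sd Z^{\otimes n}\sd s
\end{equation}
is within $\eps/2$ of the value for the sine process.

Take $G$ from Proposition \ref{Field} with $w=1$ on $[-\frac12,\frac12]$, and put $\delta=\Delta/2$.
Let $\Theta(x)=x+\int_0^xG$.
We apply Lemma \ref{Correct} with $b=1$, a fixed $K$, and
\[
m=\delta,\qquad x_n=\delta\,\Theta^{-1}(z_n),\qquad\rho(x)=1+G(x/\delta).
\]
Here $\rho'\ll\Delta^{1/3}$, and $M-\rho\sd x$ has a primitive $U\ll\delta R$.
Thus \eqref{Hyp} holds with $\tau\ll\delta R$, the second inequality by integration by parts.
For small $\Delta$, the lemma gives a function $v=(K*f)/\rho$ with $|v|+|v'|\ll\delta R$.
Undoing the dilation, we put
\[
X=\{\Phi(z_n)\},\qquad\Phi(z)=\Theta^{-1}(z)+\delta^{-1}v\big(\delta\,\Theta^{-1}(z)\big).
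\]
Then $\bar X-G$ has a primitive of size $O(R)$ and no spectrum in $(-\delta,\delta)$.
By Proposition \ref{Field}, $X$ satisfies \eqref{Disc} and is Gaussian on $\Omega(B,\delta)$.
We make it stationary as in Section \ref{SecMain}.

It remains to compare the means of $F\in\mathcal F$.
We have $\Phi(0)\ll R$ and $\Phi'=1+O(\Delta^{1/3}+\delta R)$.
The function $F$ is uniformly continuous with compact support, and $Z$ has $O(R)$ points in each unit interval.
Hence the sum of $F$ over $X-\Phi(s)$ differs from its sum over $Z-s$ by $o(1)$ as $\Delta\to0$, uniformly in $s$ and in the sample.
Substituting $t=\Phi(s)$ in the average over the translates $X-t$, we see that the stationary mean differs from \eqref{Block} by $o(1)$.
Taking $\Delta$ small completes the proof.
\qed

\section{\textbf{Limitations of $\lambda_r$ and $\mu_r$ deduced from Theorems \ref{Main} and \ref{Near}}}\label{SecLim}

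Let $\dots\le x_0\le x_1\le\cdots$ be a configuration satisfying \eqref{Disc}.
The interval $[x_n,x_{n+r}]$ contains at least $r+1$ points, and its interior contains at most $r-1$.
Hence, for all $n$ and all $r\ge1$,
\begin{equation}\label{Gaps}
\Big|\frac{x_{n+r}-x_n}{r}-1\Big|\le2\sqrt{\frac Br}+O\Big(\frac{\sqrt{\log(r+1)}}{r^{5/6}}\Big).
\end{equation}

Take $B=1$.
By Theorem \ref{Main}, the identities \eqref{Gauss} on $\Omega(1,\delta,\beta)$ do not imply either inequality in \eqref{Selberg} with a fixed $c>2$ for large $r$.
In particular, they imply neither a better exponent nor $\lambda_1=\infty$.
By Theorem \ref{Near}, the same is true of the identities on $\Omega(1,\delta)$ combined with any finite list of approximate GUE statistics, when $\delta$ is small enough.
Theorem \ref{Lower} shows that every $c<2$ does follow, however small $\delta$ is.

Now take $B=\beta=1/d$ with $d\ge5$.
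The process of Theorem \ref{Main} then has all the correlations which \cite{RS} provides for an $L$-function of degree $d$.
By \eqref{Gaps}, its gaps are bounded, and its $r$-gaps have relative deviation at most $(2+o(1))/\sqrt{dr}$.

\begin{remark}
The limitation in \cite{IKT} bounds one quadratic form, attached to one interval and one class of resonators.
The present limitations apply to every deduction from the stated moments, including those which use many intervals at once or the integrality of the number of zeros.
The restriction $\beta<1/4$ enters only in Section \ref{SecMain}.
There the density $\rho$ may fall to about $1-2\beta$, while our use of Poisson summation requires it to exceed $2\beta$.
\end{remark}

\end{document}
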